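# Simultaneous Embeddings Need More Than One Circular Arc per Edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simultaneous embedding of two planar graphs on a common vertex set draws each graph without crossings, using the same point for each vertex in both drawings. Straight edges do not always suffice, while two bends per edge always do. We settle the case in which every edge is a single circular arc: such an embedding need not exist, even for two series-parallel graphs. For subhamiltonian graphs, which include all of our counterexamples, a second arc per edge in just one of the two graphs is enough.

## 1 Introduction

Two relations on the same objects are easiest to compare when each object keeps its position in both pictures. Brass et al. [5] formalized this requirement for planar graphs. Consider a red graph and a blue graph with the same vertex set. A ***simultaneous embedding*** places the vertices at distinct points and draws each graph so that no edge passes through a vertex, and edges of the same color meet only at common endpoints. Edges of different colors may cross, and an edge that belongs to both graphs may be drawn differently in each.

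The basic question is how simple the edges can be. Line segments are not enough, even for two trees [11] or for a tree and a path [2]. Polylines with two bends are enough for any two planar graphs [8, 12], improving an earlier bound of three bends [9].

**Circular-Arc Embeddings.** By an ***arc*** we mean a circular arc or a line segment. A ***$(k,\ell)$-arc embedding*** is a simultaneous embedding with at most $k$ arcs in each red edge and at most $\ell$ arcs in each blue edge. We call a $(1,1)$-arc embedding simply an ***arc embedding***.

Single arcs can do more than line segments. Cappos et al. [6] showed that every outerplanar graph and every path have an arc embedding. Angelini et al. [1] constructed a set of $n$ points on which every $n$-vertex planar graph has a crossing-free drawing with one arc per edge. Thus arcs always suffice if we may choose the correspondence between the vertices of the two graphs. To our knowledge, it has remained open whether they always suffice when the correspondence is given. We show that they do not.

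**New Results.** We prove the following.

1. There are two planar graphs on 109 vertices, each a wheel with twelve additional edges, that have no arc embedding.
2. There are two series-parallel graphs with no arc embedding. Each is a tree together with one vertex adjacent to all the others.
3. For an infinite family of planar graphs, a graph and a copy of it with all but one vertex randomly relabeled have an arc embedding only with exponentially small probability.
4. Any two subhamiltonian graphs have a $(1,2)$-arc embedding. Hence, for positive integers $k$ and $\ell$, all pairs of subhamiltonian graphs have $(k,\ell)$-arc embeddings if and only if $k+\ell\ge3$.

The negative results rest on a pattern of eighteen vertices that forces a red edge and a blue edge to meet four times.

**Other Related Work.** Bläsius, Kobourov, and Rutter [4] survey simultaneous embeddings. Chan et al. [7] and Frati, Hoffmann, and Kusters [10] bound the number of crossings per pair of edges when common edges must be drawn identically. Our lower bounds do not use that restriction. Spreading the descendants of each branch of one tree over the branches of another, as we do in Section 3.2, is an idea used by Geyer, Kaufmann, and Vrťo [11] for straight-line drawings. Our positive result is a short combination of known techniques, included to show that the negative ones are tight. It takes one coordinate from each graph [5, 9], uses the one-bend drawings of Kaufmann and Wiese [13] as in [8], and flattens the picture in the spirit of [6].

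## 2 Pairs of Graphs with a Common Apex

Throughout this section, the two graphs have vertex set $V\cup\{v\}$, where the ***apex*** $v$ is adjacent to all of $V$ in both graphs. We fix an arc embedding of them and derive restrictions on the order of the edges at $v$.

### 2.1 Turning the edges at the apex into pseudolines

Apply an inversion centered at $v$. The edges at $v$ become rays. Every other edge avoids $v$, so it remains a bounded arc. Choose a closed disk $D$ whose interior contains $V$ and all of these bounded edges, and cut off each ray where it meets the boundary circle $C$ of $D$.

Each vertex $p\in V$ now has a ***red spoke*** $R_p$ and a ***blue spoke*** $B_p$. These are line segments from $p$ to its ***red end*** $r_p\in C$ and its ***blue end*** $b_p\in C$. Spokes of the same color are pairwise disjoint.

**Property 1.** *If $X$ and $V\setminus X$ both induce connected red subgraphs, then the red ends of $X$ are consecutive among all red ends on $C$. The same holds for blue.*

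*Proof.* Otherwise there are $p,p'\in X$ and $q,q'\in V\setminus X$ whose red ends alternate on $C$. Join $r_p$ to $r_{p'}$ through their spokes and a red path in $X$. Join $r_q$ to $r_{q'}$ in the same way through $V\setminus X$. We obtain two disjoint curves in $D$ with alternating endpoints, which is impossible. ∎

Now fix two disjoint closed arcs $I$ and $J$ of $C$. Call a vertex $p$ ***active*** if $r_p\in I$ and $b_p\in J$. The ***red order*** of the active vertices is the clockwise order of their red ends along $I$. The ***blue order*** is the clockwise order of their blue ends along $J$. For active vertices we write

- $p\prec q$ if $p$ precedes $q$ in both orders, and
- $p\lhd q$ if $p$ precedes $q$ in the red order and follows $q$ in the blue order.

For an active vertex $p$, let $L_p$ be the simple curve $B_p\cup R_p$, directed from $b_p$ to $r_p$. It is blue until it reaches $p$ and red afterwards. Let $N_p$ be the closed region bounded by $L_p$ and the clockwise arc of $C$ from $b_p$ to $r_p$.

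**Lemma 1.** *Let $p$ and $q$ be active.*

*(a) If $p\prec q$, then $L_p$ and $L_q$ cross exactly once. At this crossing $L_p$ enters $N_q$, and $L_q$ leaves $N_p$.*

*(b) If $p\lhd q$, then $L_p$ and $L_q$ are disjoint, and $N_p\subset N_q$.*

*Proof.* Neither of the segments $R_p$ and $B_q$ contains an endpoint of the other, because edges avoid vertices and $I\cap J=\emptyset$. So they are disjoint or cross transversally at one point. The same holds for $B_p$ and $R_q$. These are the only possible intersections of $L_p$ and $L_q$.

In case (a), the ends appear clockwise as $b_p,b_q,r_p,r_q$. The number of crossings is odd, and therefore equal to one. The directions of the crossing follow from the positions of the ends.

In case (b), the ends appear clockwise as $b_q,b_p,r_p,r_q$, so the number of crossings is even. Suppose that there are two, $x\in R_p\cap B_q$ and $y\in B_p\cap R_q$. Then $L_p$ reaches $y$ before $x$, whereas $L_q$ reaches $x$ before $y$.

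The part of $L_q$ from $b_q$ to $x$ and the part from $y$ to $r_q$ are disjoint. Both lie in the closure of $D\setminus N_p$, which is a topological disk. On its boundary the four endpoints have the cyclic order $y,x,r_q,b_q$. They alternate, a contradiction. Hence the curves are disjoint, and the order of their ends gives $N_p\subset N_q$. ∎

Lemma 1 says which curves cross, but not which of them is red at the crossing. The next lemma finds nine crossings at which the colors are distributed in the same way.

**Lemma 2.** *Let $p_1\lhd\dots\lhd p_5$ and $q_1\lhd\dots\lhd q_5$ be active vertices with $p_i\prec q_j$ for all $i,j$. Then each $L_{q_j}$ crosses $L_{p_1},\dots,L_{p_5}$ in this order, and each $L_{p_i}$ crosses $L_{q_5},\dots,L_{q_1}$ in this order. Moreover, one of the following holds:*

*(i) $R_{p_i}$ crosses $B_{q_j}$ for all $i,j\in\{1,2,3\}$;*

*(ii) $B_{p_i}$ crosses $R_{q_j}$ for all $i,j\in\{3,4,5\}$.*

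*Proof.* By Lemma 1, the curve $L_{q_j}$ leaves each of the nested regions $N_{p_1}\subset\dots\subset N_{p_5}$. Likewise, $L_{p_i}$ enters each of the nested regions $N_{q_5}\supset\dots\supset N_{q_1}$. This gives the orders of the crossings.

Call $(i,j)$ *positive* if $L_{p_i}$ is red at its crossing with $L_{q_j}$, or equivalently if $L_{q_j}$ is blue there. Suppose that $(i,j)$ is positive. Then $L_{p_i}$ is red at all of its later crossings, so $(i,j')$ is positive for $j'<j$. Also, $L_{q_j}$ is blue at all of its earlier crossings, so $(i',j)$ is positive for $i'<i$.

Thus (i) holds if $(3,3)$ is positive. If $(3,3)$ is not positive, then no pair with $i,j\ge3$ is positive, and (ii) holds. ∎

### 2.2 A forbidden pattern of eighteen vertices

Consider the following two orderings of eighteen symbols:

$$
\begin{aligned}
\mathcal R&=(d,\,d',\ p_1,\ a,\,p_2,\,a',\ p_3,\,p_4,\,p_5,\ q_1,\,q_2,\,q_3,\ c,\,q_4,\,c',\ q_5,\ e,\,e'),\\
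\mathcal B&=(c,\,c',\ p_5,\ e,\,p_4,\,e',\ p_3,\,p_2,\,p_1,\ q_5,\,q_4,\,q_3,\ d,\,q_2,\,d',\ q_1,\ a,\,a').
\end{aligned}
$$

An ***obstruction*** consists of eighteen distinct active vertices, labeled by these symbols, such that:

- their red order is $\mathcal R$ and their blue order is $\mathcal B$, except that the first two entries of either list may be swapped, and so may the last two;
- $aa'$ and $cc'$ are red edges, and $dd'$ and $ee'$ are blue edges.

The vertices need not be consecutive in either order.

We use a standard fact of plane topology. If a compact subset of a closed quadrilateral meets every path between two opposite sides, then one of its connected components meets both of the other sides.

**Lemma 3.** *An arc embedding has no obstruction, for any choice of disjoint arcs $I$ and $J$.*

*Proof.* Suppose that it has one. The vertices $p_i$ and $q_j$ satisfy the hypotheses of Lemma 2. The two lists also give, for all $i$ and $j$,

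$$
a,a'\lhd q_j,\qquad d,d'\lhd p_i,\qquad p_i\lhd c,c',\qquad q_j\lhd e,e'. \tag{1}
$$

The curves $L_{p_i}$ and $L_{q_j}$ form a grid. Let $Q_{ij}$ be its closed cell lying between $L_{p_i}$ and $L_{p_{i+1}}$ and between $L_{q_j}$ and $L_{q_{j+1}}$. These cells lie in the interior of $D$ and have disjoint interiors.

Suppose first that alternative (i) of Lemma 2 holds. Let $\alpha$ be the red edge $aa'$, let $\beta$ be the blue edge $dd'$, and let $Q=Q_{ij}$ with $i,j\in\{1,2\}$. The cell $Q$ has two opposite red sides, on $R_{p_i}$ and $R_{p_{i+1}}$. It has two opposite blue sides, on $B_{q_j}$ and $B_{q_{j+1}}$. We claim that $\alpha$ and $\beta$ meet in the interior of $Q$.

The curve $R_a\cup\alpha\cup R_{a'}$ is disjoint from $R_{p_1}$, $R_{p_2}$, and $R_{p_3}$. The red order contains $p_1,a,p_2,a',p_3$, so this curve separates $R_{p_2}$ from both $R_{p_1}$ and $R_{p_3}$ in $D$. It therefore meets every path in $Q$ between the two red sides.

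The spokes $R_a$ and $R_{a'}$ miss the red sides of $Q$ by planarity. They miss the blue sides by (1) and Lemma 1(b). Since they reach $C$, they miss $Q$ altogether. Consequently $\alpha$ itself meets every path in $Q$ between the red sides. Some component of $\alpha\cap Q$, which is a subarc of $\alpha$, must then join the two blue sides.

The same reasoning applies to $B_d\cup\beta\cup B_{d'}$. The blue order contains $q_3,d,q_2,d',q_1$, so this curve separates the blue sides of $Q$. Its two spokes miss $Q$, by planarity and because $d,d'\lhd p_1,p_2,p_3$. Hence $\beta$ meets every path in $Q$ between the blue sides, and in particular it meets $\alpha$. As $\alpha$ avoids the red sides and $\beta$ avoids the blue sides, the common point is interior to $Q$. This proves the claim.

Applying the claim to the four cells gives four distinct common points of $\alpha$ and $\beta$.

If alternative (ii) holds, take $\alpha=cc'$, $\beta=ee'$, and the four cells $Q_{ij}$ with $i,j\in\{3,4\}$. The red sides now lie on $R_{q_3},R_{q_4},R_{q_5}$, and the blue sides on $B_{p_3},B_{p_4},B_{p_5}$. The red order contains $q_3,c,q_4,c',q_5$, and the blue order contains $p_5,e,p_4,e',p_3$. By planarity and the last two relations of (1), the spokes $R_c,R_{c'},B_e,B_{e'}$ miss all four cells. The argument above again gives four common points.

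In either case, $\alpha$ and $\beta$ lie on a single circle or line. Since they intersect, one contains an endpoint of the other. But their four endpoints are distinct vertices, and no edge passes through a vertex. ∎

## 3 Planar Graphs with No Arc Embedding

We now construct pairs of graphs in which every arc embedding would have an obstruction. In each proof, we assume that an arc embedding exists and normalize it as in Section 2.1.

### 3.1 Two wheels with twelve chords

A ***wheel*** consists of a cycle, called the ***rim***, and an apex adjacent to every rim vertex. Suppose that the red graph contains a spanning wheel with apex $v$. Applying Property 1 to the endpoints of each rim edge shows that the red ends follow the order of the rim, either clockwise or counterclockwise. The same holds for blue.

**Theorem 1.** *There are two planar graphs on the same 109 vertices, each a wheel with twelve additional edges, that have no arc embedding.*

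*Proof.* Let $V$ consist of six copies of the eighteen symbols. Write $\mathcal R_t$ and $\mathcal B_t$ for the two orderings of copy $t$, and let a bar denote reversal. Both wheels have apex $v$. Their rims are the cyclic sequences

$$
\text{red: }\ \mathcal R_1\mathcal R_2\mathcal R_3\mathcal R_4\mathcal R_5\mathcal R_6,
\qquad
\text{blue: }\ \mathcal B_3\mathcal B_2\mathcal B_1\overline{\mathcal B_4}\,\overline{\mathcal B_5}\,\overline{\mathcal B_6}.
$$

In every copy, add the red edges $aa'$ and $cc'$ and the blue edges $dd'$ and $ee'$. Each added edge skips one vertex of its rim, and the rim paths spanned by added edges of one color are disjoint. Thus both graphs are planar.

Suppose that they have an arc embedding. After a reflection, we may assume that the red ends follow the red rim clockwise. If the blue ends follow the blue rim clockwise, consider copies $1,2,3$. Otherwise consider copies $4,5,6$. In either case, each of the three chosen copies has its red ends clockwise in the order $\mathcal R_t$ and its blue ends clockwise in the order $\mathcal B_t$.

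Let $I_t$ be the clockwise arc from the first red end of copy $t$ to its last, and define $J_t$ likewise for blue. The three arcs $I_t$ are pairwise disjoint, as are the three arcs $J_t$. By construction, the two triples have opposite cyclic orders on $C$.

If every intersection $I_t\cap J_t$ contained a point, these three points would appear in both cyclic orders. Hence $I_t\cap J_t=\emptyset$ for some chosen $t$. Copy $t$ is then an obstruction for $I=I_t$ and $J=J_t$, contradicting Lemma 3. ∎

### 3.2 Two series-parallel graphs

In a series-parallel graph, the order of the edges at the apex is far from unique. We therefore need a form of Lemma 3 that allows whole groups of vertices to be permuted.

Let $X_1,\dots,X_{36}$ be disjoint subsets of $V$, called ***rows***. Let $Y_1,\dots,Y_{36}$ also be disjoint subsets of $V$, called ***columns***. We call an arc embedding ***mixed*** if the following conditions hold.

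1. There are pairwise disjoint closed arcs $I_1,\dots,I_{36}$ of $C$ such that $I_i$ contains the red ends of $X_i$. There are also pairwise disjoint closed arcs $J_1,\dots,J_{36}$ such that $J_j$ contains the blue ends of $Y_j$.
2. For every $i$ and all $j\ne k$, there are a red edge $uu'$ with $u,u'\in X_i\cap Y_j$ and a vertex $w\in X_i\cap Y_k$ such that $r_w$ lies between $r_u$ and $r_{u'}$ on $I_i$.
3. For every $j$ and all $i\ne k$, there are a blue edge $uu'$ with $u,u'\in X_i\cap Y_j$ and a vertex $w\in X_k\cap Y_j$ such that $b_w$ lies between $b_u$ and $b_{u'}$ on $J_j$.

In conditions 2 and 3, we say that $uu'$ ***covers*** $w$.

**Lemma 4.** *No arc embedding is mixed.*

*Proof.* Suppose that one is. Group the arcs $I_i$ into three disjoint closed red arcs, each containing twelve of them. Group the arcs $J_j$ into three blue arcs in the same way.

Some red arc $I$ is disjoint from some blue arc $J$. Indeed, suppose that the first blue arc meets all three red arcs. One of the red arcs contains neither of its endpoints. That red arc lies inside the first blue arc, and so it misses the second.

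Renumber the twelve rows belonging to $I$ as $0,\dots,11$ in clockwise order, and do the same for the columns belonging to $J$. Write $[i,j]$ for the intersection of row $i$ and column $j$. Each of these sets is nonempty by condition 2, and all of its vertices are active. Using conditions 2 and 3, choose four edges as follows.

| edge | color | endpoints in | covered vertex |
|---|---|---|---|
| $aa'$ | red | $[2,11]$ | $p_2\in[2,4]$ |
| $cc'$ | red | $[9,0]$ | $q_4\in[9,7]$ |
| $dd'$ | blue | $[0,9]$ | $q_2\in[7,9]$ |
| $ee'$ | blue | $[11,2]$ | $p_4\in[4,2]$ |

Name the endpoints of each edge so that the unprimed one comes first in the order of its color. For $t=1,3,5$, choose any $p_t\in[t,6-t]$ and any $q_t\in[5+t,11-t]$.

Reading these eighteen vertices row by row gives the red order $\mathcal R$. Reading them column by column gives the blue order $\mathcal B$. Both hold up to the permitted swaps, so the vertices form an obstruction, contradicting Lemma 3. ∎

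A tree together with an apex is a 2-tree, that is, a maximal series-parallel graph. To see this, start from the edge between the apex and a root, and attach every other vertex to the edge between the apex and its parent.

**Theorem 2.** *There are two trees on the same vertex set such that, after a common apex is added, the two resulting series-parallel graphs have no arc embedding.*

*Proof.* A *spider* is a tree with a center, three middle vertices adjacent to the center, and one leaf attached to each middle vertex.

Let $V$ consist of a root, 36 hubs $h_1,\dots,h_{36}$, and disjoint sets $V_{ij}$ for $1\le i,j\le36$, each with $7\cdot35$ vertices. Put $X_i=\bigcup_jV_{ij}$ and $Y_j=\bigcup_iV_{ij}$. In both trees the root is adjacent to all hubs.

For the red tree, partition each row $X_i$ into spiders, one for every ordered pair $j\ne k$. The spider for $(j,k)$ has its center and middle vertices in $V_{ij}$ and its leaves in $V_{ik}$. This uses exactly $4\cdot35+3\cdot35$ vertices of each set $V_{ij}$. Join the centers of these spiders to $h_i$.

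Construct the blue tree in the same way with rows and columns exchanged, joining the centers in $Y_j$ to $h_j$.

We show that any arc embedding of the two trees with a common apex is mixed. The set $X_i\cup\{h_i\}$ and its complement in $V$ are connected in the red tree, so its red ends are consecutive by Property 1. The same applies to $Y_j\cup\{h_j\}$ in the blue tree. This gives condition 1.

For condition 2, consider the red spider of row $i$ for the pair $(j,k)$, and order its vertices by their red ends along $I_i$. Let $z$ be its center. Two of its middle vertices lie on the same side of $z$. Call them $m$ and $m'$, with $m$ between $z$ and $m'$, and let $w$ be the leaf attached to $m$.

By Property 1 applied to $\{m,w\}$, the red ends of $m$ and $w$ are consecutive. Hence $w$ also lies between $z$ and $m'$. The red edge $zm'$ has both endpoints in $V_{ij}$ and covers $w\in V_{ik}$, as required.

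Condition 3 is symmetric, and Lemma 4 completes the proof. ∎

### 3.3 Randomly relabeled graphs

For a positive multiple $n$ of 144, let $W_n$ be the wheel with rim $1,\dots,n$ and the additional edges $\{4t+1,4t+3\}$ for $0\le t<n/4$. This graph is planar.

**Theorem 3.** *Let the red graph be $W_n$, and obtain the blue graph from $W_n$ by a uniformly random permutation of the rim vertices. The probability that the two graphs have an arc embedding is $e^{-\Omega(n)}$.*

*Proof.* Let the rows be the 36 consecutive intervals of length $n/36$ in $1,\dots,n$, and let the columns be their images under the permutation. Condition 1 holds in every arc embedding, since the ends of each color follow their rim.

Fix a row $X_i$ and two distinct columns $Y_j$ and $Y_k$. The row contains $n/144$ triples $(4t+1,4t+2,4t+3)$. Call a triple *good* if its outer vertices lie in $Y_j$ and its middle vertex lies in $Y_k$. A good triple supplies the edge required by condition 2, in every arc embedding.

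Reveal the positions on the blue rim of the vertices of these triples, one vertex at a time. At every step, each column has at least $n/36-3n/144=n/144$ unused positions. Thus each triple is good with probability at least $144^{-3}$, conditional on the earlier triples. The probability that none is good is at most $(1-144^{-3})^{n/144}$.

The inverse permutation is also uniform, so the same bound applies to condition 3. By the union bound and Lemma 4, an arc embedding exists with probability at most $2\cdot36^3\,(1-144^{-3})^{n/144}$. ∎

## 4 Poly-Arc Embeddings of Subhamiltonian Graphs

A graph is ***subhamiltonian*** if it is a subgraph of a planar Hamiltonian graph. Equivalently [3], it has a ***two-page layout***: a linear order of the vertices and a partition of the edges into two pages, such that no two edges on one page have alternating endpoints.

All graphs of Section 3 are subhamiltonian. Wheels are Hamiltonian, and a tree with an apex can be laid out with the tree on one page and the edges at the apex on the other.

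**Theorem 4.** *Any two subhamiltonian graphs on the same vertex set have a $(1,2)$-arc embedding.*

*Proof.* Let $x(p)$ and $y(p)$ be the positions of vertex $p$ in two-page layouts of the red and blue graphs. The *span* of an edge is the distance between the positions of its endpoints in its own layout.

First draw the blue graph alone, with $p$ at $(0,y(p))$. Draw an edge $pq$ of span $s$ as two segments meeting at $(\pm s^2,(y(p)+y(q))/2)$, with the sign given by its page. The segments have $|dx/dy|=2s$, so an edge nested within another on the same page lies strictly inside it, apart from shared endpoints. The drawing is therefore planar.

For small $\delta>0$, it remains planar when each $p$ is moved to $(\delta x(p),y(p))$. Rescaling the two axes now gives, for every $\varepsilon>0$, a planar blue drawing with two segments per edge and with $p$ at $(x(p),\varepsilon y(p))$.

Next draw the red graph alone, with $p$ at $(x(p),0)$. Fix a strictly increasing function $\theta$ from the positive integers to $(0,\pi/2)$. Draw an edge of span $s$ as the circular arc that makes angle $\theta(s)$ with its chord, above or below the axis according to its page. Each arc projects onto its chord, so edges whose chords do not overlap meet only at common endpoints.

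Suppose that an edge of span $s$ is nested within an edge of span $s'>s$ on the same page. Every interior point of the shorter arc sees the longer chord at an angle of at least $\pi-\theta(s)>\pi-\theta(s')$. It therefore lies strictly inside the longer arc. Hence the red drawing is planar, and the edges at each vertex have distinct tangent directions.

Both properties persist under small movements of the vertices, if every arc keeps its angle with its chord. For small $\varepsilon$, we may thus move each $p$ to $(x(p),\varepsilon y(p))$, its position in the blue drawing. ∎

**Corollary 1.** *Let $k,\ell\ge1$. Every pair of subhamiltonian graphs on a common vertex set has a $(k,\ell)$-arc embedding if and only if $k+\ell\ge3$.*

*Proof.* Theorem 1 excludes $k=\ell=1$. Theorem 4, with the colors exchanged if necessary, covers every other case. ∎

## 5 Conclusions

One circular arc per edge is not enough to embed two planar graphs simultaneously, even when both have treewidth two. For subhamiltonian graphs we have determined exactly how many arcs are needed. Our arguments do not answer the following questions.

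1. Do every two trees, or every two outerplanar graphs, have an arc embedding? Our proofs depend on the common apex.
2. Does every pair of planar graphs have a $(2,2)$-arc embedding? Three arcs per edge suffice by [8, 12].
3. What is the complexity of deciding whether two given graphs have an arc embedding?

## References

1. P. Angelini, D. Eppstein, F. Frati, M. Kaufmann, S. Lazard, T. Mchedlidze, M. Teillaud, and A. Wolff. Universal point sets for drawing planar graphs with circular arcs. *J. Graph Algorithms Appl.* 18, 2014.
2. P. Angelini, M. Geyer, M. Kaufmann, and D. Neuwirth. On a tree and a path with no geometric simultaneous embedding. *J. Graph Algorithms Appl.* 16, 2012.
3. F. Bernhart and P. C. Kainen. The book thickness of a graph. *J. Combin. Theory Ser. B* 27, 1979.
4. T. Bläsius, S. G. Kobourov, and I. Rutter. Simultaneous embedding of planar graphs. In *Handbook of Graph Drawing and Visualization*. CRC Press, 2013.
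5. P. Brass, E. Cenek, C. A. Duncan, A. Efrat, C. Erten, D. Ismailescu, S. G. Kobourov, A. Lubiw, and J. S. B. Mitchell. On simultaneous planar graph embeddings. *Comput. Geom.* 36, 2007.
6. J. Cappos, A. Estrella-Balderrama, J. J. Fowler, and S. G. Kobourov. Simultaneous graph embedding with bends and circular arcs. *Comput. Geom.* 42, 2009.
7. T. M. Chan, F. Frati, C. Gutwenger, A. Lubiw, P. Mutzel, and M. Schaefer. Drawing partially embedded and simultaneously planar graphs. *J. Graph Algorithms Appl.* 19, 2015.
8. E. Di Giacomo and G. Liotta. Simultaneous embedding of outerplanar graphs, paths, and cycles. *Int. J. Comput. Geom. Appl.* 17, 2007.
9. C. Erten and S. G. Kobourov. Simultaneous embedding of planar graphs with few bends. *J. Graph Algorithms Appl.* 9, 2005.
10. F. Frati, M. Hoffmann, and V. Kusters. Simultaneous embeddings with few bends and crossings. *J. Graph Algorithms Appl.* 23, 2019.
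11. M. Geyer, M. Kaufmann, and I. Vrťo. Two trees which are self-intersecting when drawn simultaneously. *Discrete Math.* 309, 2009.
12. F. Kammer. Simultaneous embedding with two bends per edge in polynomial area. In *Proc. SWAT*, LNCS 4059, 2006.
13. M. Kaufmann and R. Wiese. Embedding vertices at points: few bends suffice for planar graphs. *J. Graph Algorithms Appl.* 6, 2002.
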